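\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Dr}{\mathscr{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vi}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\GN}{\mathrm{GN}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}

\title{\sc A direct proof of finite time extinction for damped Schr\"odinger equations with a singular saturated nonlinearity}
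\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the results of B\'egout and D\'iaz on well-posedness and finite time extinction for the Schr\"odinger equation with damping $a|u|^{-(1-m)}u$, including the multivalued case $m=0$ with a bounded right hand side. On general domains, the resolvent of the underlying operator has so far been built as a limit of regularized problems. We solve the singular resolvent equation directly in the energy space, where the modulus of the complex energy pairing supplies the coercivity that its real part lacks. The $H^2$ regularity then follows from one estimate involving the distance from $a$ to a sector. Extinction does not depend on this regularity. We therefore also obtain it for $N\le3$ in two borderline cases where it was known for $N=1$.
\end{abstract}

{\let\thefootnote\relax\footnotetext{2020 Mathematics Subject Classification: 35Q55 (35A01, 35B40, 47H05)}}
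{\let\thefootnote\relax\footnotetext{Keywords: Damped Schr\"odinger equation, Finite time extinction, Minty--Browder theorem, Sectorial nonlinearity}}

\tableofcontents

\section{Introduction}

Let $\Omega\subseteq\R^N$ be open, $0\le m\le1$, $a\in\C$, and let $V$ be a real potential. We study the problem
\begin{equation}
\label{nls}
\begin{cases}
\vi u_t+\Delta u+V(x)u+a|u|^{-(1-m)}u=f(t,x), & \text{in } (0,\infty)\times\Omega,\\
u=0, & \text{on } (0,\infty)\times\partial\Omega,\\
u(0)=u_0, & \text{in } \Omega.
\end{cases}
\end{equation}
For $m<1$ the damping can make the solution vanish after a finite time. This was discovered by Carles and Gallo~\cite{CG} on compact manifolds; see also \cite{CO,H,BD20,B20} and, for a recent approach on compact surfaces through Strichartz estimates, \cite{BZZ}. B\'egout and D\'iaz~\cite{BD22} allowed rough unbounded domains, singular potentials and complex coefficients $a$. They constructed $L^2$, $H^1_0$ and $H^2$-solutions, and proved extinction for $H^1_0$ data if $N=1$ and for $H^2$ data if $N\le3$. When $m=0$, the right hand side need not vanish for large times. Our purpose is to prove these results more simply, with the same bounds on the extinction time.

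\medskip
Most of the work in \cite{BD22} goes into showing that $Au=-\vi(\Delta u+Vu+a|u|^{-(1-m)}u)$ is maximal monotone in $L^2(\Omega)$, with $\Delta u\in L^2(\Omega)$ on its domain. The nonlinearity is first regularized, and an inequality of Liskevich and Perelmuter~\cite{LP} is extended to the regularization by a four-step optimization. The regularized resolvent equation is solved by perturbing the skew-adjoint operator $\vi(\Delta+V)$. Uniform $H^1$ bounds come from interpolation estimates for $V$ that depend on the dimension. Uniform $H^2$ bounds come from a sign lemma of \cite{BD20} and a rotation lemma of \cite{B20}. Finally, a limit is extracted by local compactness and identified, separately for $m=0$ and $m>0$. The later works \cite{BD23,BD24,BD26} also proceed by regularization. A direct argument was known for $|\Omega|<\infty$, where the nonlinearity maps $L^2(\Omega)$ into itself \cite{BD20}.

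\medskip
The proof given here has no regularized equation and uses no compact embedding. It rests on three observations.
\begin{enumerate}
\item On the energy space $H^1_0\cap L^{m+1}$, the operator $I+A$ is monotone and everywhere defined. It is not coercive, since the real part of $\int(u+Au)\overline u$ does not contain $\nabla u$. However, the \emph{modulus} of this number controls the whole norm. So $I+A$ has a bounded inverse, and this is enough for the Minty--Browder theorem.
\item Regularity can be proved afterwards. If $\Delta u+a|u|^{-(1-m)}u=k\in L^2$, one test function gives $\||u|^m\|_{L^2}\le\|k\|_{L^2}/\dist(a,S)$ for an explicit sector $S$. The same two-line computation yields this estimate and the monotonicity.
\item Extinction for $N\le3$ needs only $\|\nabla u\|_{L^2}^2\le M\|u\|_{L^2}$. This follows from the estimate in the first observation, with no information on $\Delta u$.
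\end{enumerate}
The third point also gives extinction for $N\le3$ when $|\Omega|=\infty$ and either $m=0$ or $a$ is critical (Theorem~\ref{thmborder}). To our knowledge, these cases had been settled only for $N=1$; see \cite{BD23} and the tables in \cite[Section~1]{BD24}.

\medskip
Several ingredients are borrowed. The sector is that of \cite{LP}, and reading it from the differential of the nonlinearity is a classical computation; see Okazawa and Yokota~\cite{OY} and Cialdea and Maz'ya~\cite{CM}. Our test function is the one applied in \cite{BD22} to the approximate solutions. The definition of $A$ on its largest natural domain comes from \cite{BD23}. Energy estimates like \eqref{coer} appear in \cite{BD22,BD23}, where they serve as bounds in $H^1$. Once $A$ is understood, we pass to the evolution problem as in \cite{BD22}, and the final differential inequality goes back to \cite{CG}. No result of these papers is assumed. We quote only textbook theorems, stated where they are needed.

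\medskip
Sections~\ref{main} and~\ref{finite} contain the statements on existence and on extinction. Section~\ref{zero} gives the estimates on the potential and the damping, and Section~\ref{maxmon} deals with the operator $A$. The remaining proofs are in Sections~\ref{proofexi} and~\ref{proofext}.

\medskip
We close with some notation. Functions are complex-valued, vector spaces are real, and $\Omega$ is omitted from the names of function spaces. We write $\|\cdot\|_p$ for the norm of $L^p$, $\|\cdot\|=\|\cdot\|_2$ and $\|v\|_{H^1}^2=\|v\|^2+\|\nabla v\|^2$. The space $L^0$ consists of all measurable functions, and $|z|^0=1$. For a Banach space $Y$, we abbreviate $L^p_\loc([0,\infty);Y)$ to $L^p_\loc(Y)$ and $L^p((0,\infty);Y)$ to $L^p(Y)$. We do the same for $W^{1,p}$, for $C$, and for the weakly continuous functions $C_{\mathrm w}$. Set
\[
q=\frac{m+1}m\in[2,\infty],\qquad X=H^1_0\cap L^{m+1},\qquad X^\star=H^{-1}+L^q.
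\]
The space $\Dr(\Omega)$ is dense in $X$: cut off at infinity, and note that convergence in $H^1$ implies convergence in $L^{m+1}$ on bounded sets. Hence the complex product $[w,v]=\int_\Omega w\overline v\,\dd x$ extends unambiguously to $X^\star\times X$. Its real part is the duality product, and on $L^2$ it is the scalar product.

\section{Main results}
\label{main}

Consider the set of coefficients and the closed convex cone
\begin{align*}
C(m)&=\big\{z\in\C;\ \Im z>0 \text{ and } 2\sqrt m\Im z\ge(1-m)|\Re z|\big\},\\
S&=\big\{\zeta\in\C;\ \Re\zeta\ge0 \text{ and } 2\sqrt m\,|\Im\zeta|\le(1-m)\Re\zeta\big\}.
\end{align*}

\begin{assum}
\label{ass}
The set $\Omega\subseteq\R^N$ is open and nonempty, and
\begin{gather}
\label{basic}
0\le m\le1,\qquad a\in C(m),\qquad V\in L^\infty(\Omega;\R)+L^{p_V}(\Omega;\R),\\
\label{reg}
a\notin S\quad\text{or}\quad|\Omega|<\infty.
\end{gather}
Here $p_V=2$ if $N=1$, $p_V\in(2,\infty)$ if $N=2$, and $p_V=N$ if $N\ge3$.
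\end{assum}

This contains \cite[Assumption~2.1]{BD22}. Indeed, $C(m)\cap S$ is empty if $m=1$, and for $0<m<1$ it is the critical half-line $D(m)$ excluded there. If $m=0$ then $C(0)=\vi(0,\infty)\subset S$, so \eqref{reg} means $|\Omega|<\infty$.

For a measurable function $u$, we write $U\in G(u)$ if $U$ is measurable and, almost everywhere,
\[
|U|\le|u|^m,\qquad U=|u|^{m-1}u\ \text{ where } u\neq0.
\]
This determines $U$ when $m>0$. For $u\in X$ and $U\in G(u)$ we have $U\in L^q$, and we set
\[
h(u,U)=\Delta u+Vu+aU\in X^\star,\qquad Au=\big\{-\vi h(u,U);\ U\in G(u)\big\}\cap L^2.
\]
The domain of $A$ is $D(A)=\{u\in X;\ Au\neq\emptyset\}$. The notions of solution are those of \cite{BD22}.

\begin{defi}
Let $u_0\in L^2$ and $f\in L^1_\loc(L^2)$.
\begin{enumerate}
\item An \emph{$H^1_0$-solution} of \eqref{nls} is a function $u\in L^{m+1}_\loc(X)\cap W^{1,q}_\loc(X^\star)$ such that $u(0)=u_0$ and, for some $U\in G(u)$,
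\begin{equation}
\label{eq}
\vi u_t+\Delta u+Vu+aU=f\quad\text{in }\Dr'\big((0,\infty)\times\Omega\big).
\end{equation}
\item It is an \emph{$H^2$-solution} if also $u\in W^{1,q}_\loc(L^2+L^q)$ and $\Delta u(t)\in L^2$ for almost every $t$.
\item A \emph{weak solution} is a function $u\in C(L^2)$ with $u(0)=u_0$ for which there are $H^2$-solutions $u_n$, with right hand sides $f_n$, such that $u_n\to u$ in $C([0,T];L^2)$ and $f_n\to f$ in $L^1((0,T);L^2)$ for all $T>0$.
\end{enumerate}
\end{defi}

Assumption~\ref{ass} is in force in the next four theorems. They correspond, in order, to Corollary~5.13, Theorem~2.6, Theorems~2.7 and~2.9, and Theorem~2.10 of \cite{BD22}.

\begin{thm}[\textbf{The operator}]
\label{thmA}
$A$ is maximal monotone in $L^2$, and
\[
D(A)=\big\{u\in H^1_0\cap L^{2m};\ \Delta u\in L^2\big\}.
\]
\end{thm}

\begin{thm}[\textbf{Weak solutions}]
\label{thmL2}
For $u_0\in L^2$ and $f\in L^1_\loc(L^2)$ there is exactly one weak solution $u$. It lies in $L^{m+1}_\loc(L^{m+1})$, satisfies \eqref{eq} for some $U\in G(u)$, and for $t\ge s\ge0$,
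\begin{equation}
\label{massineq}
\frac12\|u(t)\|^2+\Im(a)\int_s^t\|u\|_{m+1}^{m+1}\,\dd\sigma\le\frac12\|u(s)\|^2+\int_s^t\Im[f,u]\,\dd\sigma,
\end{equation}
with equality if $|\Omega|<\infty$ or $m=1$. If $\tilde u$ is a weak solution with right hand side $\tilde f$, then
\begin{equation}
\label{dep}
\|u(t)-\tilde u(t)\|\le\|u(s)-\tilde u(s)\|+\int_s^t\|f-\tilde f\|\,\dd\sigma.
\end{equation}
\end{thm}

\begin{thm}[\textbf{Data in $H^1_0$}]
\label{thmH1}
Let $\nabla V\in(L^\infty+L^{p_V})^N$, $u_0\in H^1_0$ and $f\in L^1_\loc(H^1_0)$. Then the weak solution lies in $C_{\mathrm w}(H^1_0)\cap W^{1,1}_\loc(X^\star)$, equation \eqref{eq} holds in $L^1_\loc(X^\star)$, and for $t\ge s\ge0$,
\begin{align}
\label{H1}
\|u(t)\|_{H^1}&\le\Big(\|u(s)\|_{H^1}+\int_s^t\|f\|_{H^1}\,\dd\sigma\Big)e^{K_1(t-s)},\\
\label{H1V0}
\|\nabla u(t)\|&\le\|\nabla u(s)\|+\int_s^t\|\nabla f\|\,\dd\sigma,\quad\text{if }\nabla V=0,
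\end{align}
where $K_1=C(N,p_V)\|\nabla V\|_{L^\infty+L^{p_V}}$. If moreover $f\in L^q_\loc(X^\star)$, then $u$ is the unique $H^1_0$-solution, $\|u\|^2$ is locally absolutely continuous and, almost everywhere,
\begin{equation}
\label{mass}
\frac12\frac{\dd}{\dd t}\|u\|^2+\Im(a)\|u\|_{m+1}^{m+1}=\Im[f,u].
\end{equation}
\end{thm}

\begin{thm}[\textbf{$H^2$-solutions}]
\label{thmH2}
Let $u_0\in H^1_0\cap L^{2m}$ with $\Delta u_0\in L^2$, and let $f\in W^{1,1}_\loc(L^2)$. There is exactly one $H^2$-solution $u$, and it has the following properties.
\begin{enumerate}
\item $u\in C(X)$. The functions $u$, $u_t$, $\nabla u$, $\Delta u$, $Vu$ and $U$ are in $L^\infty_\loc(L^2)$, and in $L^\infty(L^2)$ if $f\in W^{1,1}(L^2)$. (For $m>0$, note that $\|U\|=\|u\|_{2m}^m$.)
\item For $t>s\ge0$ and $U_0\in G(u_0)$,
\begin{gather}
\label{ut}
\|u_t\|_{L^\infty((0,t);L^2)}\le\|h(u_0,U_0)-f(0)\|+\int_0^t\|f'\|\,\dd\sigma,\\
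\label{holder}
\|\nabla u(t)-\nabla u(s)\|^2\le2\|u_t\|_{L^\infty((s,t);L^2)}\|\Delta u\|_{L^\infty((s,t);L^2)}(t-s).
\end{gather}
\item $\|u\|^2$ is of class $C^1$, and \eqref{mass} holds for every $t\ge0$.
\end{enumerate}
\end{thm}

\section{Finite time extinction and decay estimates}
\label{finite}

In this section $0\le m<1$, and there is a time $T_0\ge0$ such that
\begin{equation}
\label{f}
\begin{cases}
\|f\|_{L^\infty((T_0,\infty)\times\Omega)}<\Im(a), & \text{if } m=0,\\
f=0 \text{ on } (T_0,\infty)\times\Omega, & \text{if } m>0.
\end{cases}
\end{equation}
In both cases we put $\omega=\Im(a)-\|f\|_{L^\infty((T_0,\infty)\times\Omega)}>0$.

\begin{assum}
\label{assext}
Assumption~\ref{ass} and \eqref{f} hold, and we are in one of two cases.
\begin{itemize}
\item Case $\ell=1$: $V$ is constant, $u_0\in H^1_0$, $f\in L^1(H^1_0)$, $u$ is the weak solution, and $M=\|\nabla u\|_{L^\infty(L^2)}$.
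\item Case $\ell=2$: $u_0\in H^1_0\cap L^{2m}$, $\Delta u_0\in L^2$, $f\in W^{1,1}(L^2)$, $u$ is the $H^2$-solution, and $M=\|\Delta u\|_{L^\infty(L^2)}$.
\end{itemize}
\end{assum}

By Theorems~\ref{thmH1} and~\ref{thmH2}, $M$ is finite. We suppose $M>0$, since otherwise $u=0$. With the constant $C_\GN=C_\GN(N,m)$ of \eqref{GN} below, let
\[
\kappa=(1-m)\Big(1-\frac N{2\ell}\Big),\qquad c=\frac{\omega}{C_\GN}M^{-\frac{N(1-m)}{2\ell}}.
\]
The next statement contains Theorems~3.5, 3.7, 3.9 and 3.12 of \cite{BD22}.

\begin{thm}[\textbf{Finite time extinction and decay}]
\label{thmext}
Let Assumption~\ref{assext} hold.
\begin{enumerate}
\item If $N<2\ell$, that is, $N=1$ for $\ell=1$ and $N\le3$ for $\ell=2$, then $u(t)=0$ for all $t\ge T_\star$, where
\[
T_\star=T_0+\frac{C_\GN}{\kappa\,\omega}\,\|u(T_0)\|^{\kappa}M^{\frac{N(1-m)}{2\ell}}.
\]
\item If $N=2\ell$, then $\|u(t)\|\le\|u(T_0)\|e^{-c(t-T_0)}$ for $t\ge T_0$.
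\item If $N>2\ell$, then $\|u(t)\|\le\|u(T_0)\|\big(1+c|\kappa|\,\|u(T_0)\|^{|\kappa|}(t-T_0)\big)^{-1/|\kappa|}$ for $t\ge T_0$.
\end{enumerate}
\end{thm}

\begin{thm}[\textbf{Synchronized extinction}]
\label{thmsync}
Let Assumption~\ref{assext} hold with $N<2\ell$, and with $m>0$ if $\ell=2$. There is $\eps_\star>0$, depending only on $|a|$, $m$, $N$ and, if $\ell=2$, on $V$, such that $u(t)=0$ for all $t\ge T_0$ whenever
\begin{gather}
\label{s1}
\|u_0\|^\kappa\le\eps_\star T_0,\qquad\|f(t)\|^2\le\eps_\star(T_0-t)_+^{2(1-\kappa)/\kappa}\ \text{ for almost every } t>0,\\
\label{s2}
\begin{cases}
\|\nabla u_0\|+\|\nabla f\|_{L^1(L^2)}\le\eps_\star, & \text{if }\ell=1,\\
\|u_0\|_{H^1}+\|u_0\|_{2m}+\|\Delta u_0\|+\|f\|_{W^{1,1}(L^2)}\le\eps_\star, & \text{if }\ell=2.
\end{cases}
\end{gather}
\end{thm}

This corresponds to \cite[Theorems~3.6 and~3.11]{BD22}, where $\delta_\ell=1-\kappa/2$. The dependence on $V$ is not displayed there, but it also enters the estimates used in that proof. Finally, condition \eqref{reg} is not needed for extinction.

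\begin{thm}[\textbf{The borderline cases}]
\label{thmborder}
Let $\Omega$ be any nonempty open set, and assume only \eqref{basic}. Let $u_0\in D(A)$, and let $f\in W^{1,1}(L^2)$ satisfy \eqref{f}. Then $u_t+Au\ni-\vi f$, $u(0)=u_0$, has a unique solution $u\in W^{1,\infty}(L^2)$. It satisfies the conclusions of Theorem~\ref{thmext} with $\ell=2$ and
\begin{equation}
\label{M}
M=C_0\big(\|f-\vi u_t\|_{L^\infty(L^2)}+\|u\|_{L^\infty(L^2)}\big),
\end{equation}
where $C_0$ is the constant in \eqref{coer}. In particular, $u$ vanishes in finite time if $N\le3$.
\end{thm}

\section{On the zero-order terms}
\label{zero}

In this section and the next we assume \eqref{basic}, and we use \eqref{reg} only where it is mentioned. H\"older's inequality and the Sobolev embedding $H^1_0\hookrightarrow L^{2p_V/(p_V-2)}$ give
\begin{equation}
\label{V}
\|Vv\|\le K\|v\|_{H^1}\quad\text{for } v\in H^1_0,\qquad K=C(N,p_V)\|V\|_{L^\infty+L^{p_V}}.
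\end{equation}
The cone $S$ is stable under conjugation, and it contains the integral of any integrable $S$-valued function. Since $\Im(a\zeta)=\Im a\Re\zeta+\Re a\Im\zeta$, the definitions of $C(m)$ and $S$ give
\begin{equation}
\label{aS}
\Im(a\zeta)\ge0\quad\text{for all }\zeta\in S.
\end{equation}
For $\eps>0$ let $g_\eps(z)=(|z|^2+\eps)^{\frac{m-1}2}z$. This map is smooth on $\C=\R^2$, vanishes at $0$ and has a bounded differential $g_\eps'$. So it sends $X$ into $X$, and the chain rule applies.

\begin{lem}
\label{lemS}
Let $u,\tilde u\in X$, $U\in G(u)$, $\tilde U\in G(\tilde u)$ and $\eps>0$. Then
\[
[-\Delta u,g_\eps(u)]\in S\qquad\text{and}\qquad[U-\tilde U,u-\tilde u]\in S.
\]
\end{lem}

\begin{proof}
Write $z=re^{\vi\theta}$ and $w=(x+\vi y)e^{\vi\theta}$, and let $\mu=\frac{mr^2+\eps}{r^2+\eps}\in[m,1]$. Differentiation gives $g_\eps'(z)w=(r^2+\eps)^{\frac{m-1}2}(\mu x+\vi y)e^{\vi\theta}$. Now
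\begin{gather*}
(\mu x+\vi y)(x-\vi y)=\mu x^2+y^2+\vi(1-\mu)xy,\\
2\sqrt m\,(1-\mu)|xy|\le(1-m)\,2\sqrt\mu\,|xy|\le(1-m)(\mu x^2+y^2).
\end{gather*}
Therefore
\begin{equation}
\label{point}
\big(g_\eps'(z)w\big)\overline w\in S\quad\text{for all } z,w\in\C.
\end{equation}
The first claim follows, because $[-\Delta u,g_\eps(u)]=\sum_j\int_\Omega\partial_ju\,\overline{g_\eps'(u)\partial_ju}\,\dd x$.

Integrating \eqref{point} along a segment gives $(g_\eps(z)-g_\eps(\tilde z))\overline{(z-\tilde z)}\in S$. If $m>0$, we let $\eps\to0$ and find $(U-\tilde U)\overline{(u-\tilde u)}\in S$ almost everywhere. If $m=0$, then $S$ is the right half-plane, and this product has real part $|u|+|\tilde u|-\Re(U\overline{\tilde u})-\Re(\tilde U\overline u)\ge0$. Integration over $\Omega$ gives the second claim.
\end{proof}

\begin{lem}
\label{lemE}
With the same notation, let $h=h(u,U)$ and $\tilde h=h(\tilde u,\tilde U)$. There is a constant $C_0=C_0(a,K)$ such that
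\begin{gather}
\label{mono}
\Im[h-\tilde h,u-\tilde u]\ge0,\\
\label{diss}
\Im[h,u]=\Im(a)\|u\|_{m+1}^{m+1},\\
\label{coer}
\|u\|_{H^1}^2+\|u\|_{m+1}^{m+1}\le C_0\big(|[h,u]|+\|u\|^2\big).
\end{gather}
\end{lem}

\begin{proof}
The number $[\Delta v+Vv,v]$ is real for $v\in H^1_0$, so \eqref{mono} follows from Lemma~\ref{lemS} and \eqref{aS}. Next,
\[
[h,u]=-\|\nabla u\|^2+[Vu,u]+a\|u\|_{m+1}^{m+1}.
\]
The imaginary part is \eqref{diss}, and it bounds $\|u\|_{m+1}^{m+1}$ by $|[h,u]|/\Im(a)$. The real part and \eqref{V} then give
\[
\|\nabla u\|^2\le\Big(1+\frac{|a|}{\Im(a)}\Big)|[h,u]|+\frac12\|u\|_{H^1}^2+\frac{K^2}2\|u\|^2,
\]
and \eqref{coer} follows.
\end{proof}

\section{A maximal monotone operator}
\label{maxmon}

We use the Minty--Browder theorem in the following standard form. It combines two facts due to Browder and Rockafellar, both found in \cite[Chapter~32]{Z}: the sum below is maximal monotone, and a maximal monotone operator with bounded inverse is onto. The function $\phi$ will be needed only for $m=0$.

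\begin{thm}
\label{MB}
Let $E$ be a real reflexive Banach space, and let $T:E\to E^\star$ be monotone and continuous. Let $\phi:E\to[0,\infty]$ be convex and lower semicontinuous, with $\phi(0)=0$. If $(T+\partial\phi)^{-1}$ maps bounded sets to bounded sets, then $T+\partial\phi$ is onto $E^\star$.
\end{thm}

\begin{prop}
\label{propmax}
$A$ is maximal monotone in $L^2$.
\end{prop}

\begin{proof}
By \eqref{mono}, $A$ is monotone. It remains to show that $I+A$ is onto $L^2$. We choose
\[
\begin{array}{llll}
E=X, & Tu=u-\vi h(u,|u|^{m-1}u), & \phi=0, & \text{if } m>0,\\[2pt]
E=H^1_0, & Tu=u-\vi(\Delta u+Vu), & \phi=\Im(a)\|\cdot\|_1, & \text{if } m=0.
\end{array}
\]
The space $E$ is reflexive. The map $T$ is continuous, by \eqref{V} and the continuity of the superposition operator $u\mapsto|u|^{m-1}u$ from $L^{m+1}$ to $L^q$ for $m>0$. It is monotone, by \eqref{mono} if $m>0$, and because it is linear with $\Re[Tv,v]=\|v\|^2$ if $m=0$. The function $\phi$ is lower semicontinuous by Fatou's lemma.

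Let $F\in Tu+\partial\phi(u)$. We claim that
\begin{equation}
\label{res}
u\in X\quad\text{and}\quad F=u-\vi h,\quad\text{where } h=h(u,U)\text{ for some } U\in G(u).
\end{equation}
Only $m=0$ needs a comment. If $\xi\in\partial\phi(u)$, then $u\in L^1$. The subgradient inequality at $u+v$ and at $0$ gives $\Re[\xi,v]\le\phi(v)$ for all $v\in X$, and $\Re[\xi,u]\ge\phi(u)$. By the first inequality, $\xi=\Im(a)U=-\vi aU$ with $|U|\le1$. By the second, $U=u/|u|$ where $u\neq0$.

From \eqref{res} we get $[F,u]=\|u\|^2-\vi[h,u]$. By \eqref{diss}, the real part of this number is at least $\|u\|^2$. So $\|u\|^2\le|[F,u]|$ and $|[h,u]|\le2|[F,u]|$. Then \eqref{coer} yields
\[
\|u\|_{H^1}^2+\|u\|_{m+1}^{m+1}\le3C_0|[F,u]|\le3C_0\|F\|_{E^\star}\|u\|_E.
\]
For both choices of $E$, the left hand side grows superlinearly in $\|u\|_E$. Thus $u$ stays bounded when $F$ does. By Theorem~\ref{MB}, \eqref{res} is solvable for every $F\in E^\star$. If $F\in L^2$, then $-\vi h=F-u\in L^2$, which means $F\in u+Au$.
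\end{proof}

\begin{lem}
\label{lemreg}
Let $u\in X$ and $U\in G(u)$ be such that $k=\Delta u+aU\in L^2$. Then
\[
\|U\|\le\frac{\|k\|}{\dist(a,S)}\ \text{ if } a\notin S,\qquad\|U\|\le|\Omega|^{\frac{1-m}2}\|u\|^m\ \text{ if }|\Omega|<\infty.
\]
\end{lem}

\begin{proof}
The second bound is H\"older's inequality. Let $a\notin S$, so that $m>0$. The number
\[
I_\eps=[U,g_\eps(u)]=\int_\Omega|u|^{m+1}(|u|^2+\eps)^{\frac{m-1}2}\,\dd x
\]
is finite, and $\|g_\eps(u)\|^2\le I_\eps$ because $|g_\eps(u)|\le|u|^m$. Since $[-\Delta u,g_\eps(u)]$ lies in the cone $S$,
\[
\dist(a,S)\,I_\eps\le\big|aI_\eps-[-\Delta u,g_\eps(u)]\big|=\big|[k,g_\eps(u)]\big|\le\|k\|\,I_\eps^{1/2}.
\]
As $\eps\searrow0$, $I_\eps\nearrow\|U\|^2$ by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
In view of Proposition~\ref{propmax}, we only have to identify the domain. If $u\in D(A)$, then $\Delta u+aU\in L^2$ for some $U\in G(u)$, by \eqref{V}. Lemma~\ref{lemreg} and \eqref{reg} give $U\in L^2$, hence $u\in L^{2m}$ and $\Delta u\in L^2$. Conversely, let $u\in H^1_0\cap L^{2m}$ with $\Delta u\in L^2$. Then $|u|^m\in L^2$, since $|\Omega|<\infty$ when $m=0$. So $u\in X$, and $h(u,U)\in L^2$ for every $U\in G(u)$.
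\end{proof}

\section{Proofs of the existence theorems}
\label{proofexi}

We recall two classical tools. The first is the K\=omura--Kato theorem; see \cite[Chapter~III, Theorem~2.2]{Ba} or \cite[Chapitre~III]{Br}.

\begin{thm}
\label{KK}
Let $B$ be maximal monotone in a real Hilbert space $H$, let $u_0\in D(B)$ and $F\in W^{1,1}_\loc(H)$. There is a unique $u\in W^{1,\infty}_\loc(H)$ with $u(0)=u_0$ and $u_t+Bu\ni F$ almost everywhere. For every $\eta\in Bu_0$ and $t>0$,
\[
\|u_t\|_{L^\infty((0,t);H)}\le\|F(0)-\eta\|_H+\int_0^t\|F'\|_H\,\dd\sigma.
\]
\end{thm}

The second is the chain rule of Lions. If $w\in L^{m+1}_\loc(X)\cap W^{1,q}_\loc(X^\star)$, then $w\in C(L^2)$, $\|w\|^2$ is locally absolutely continuous, and
\begin{equation}
\label{lions}
\frac12\frac{\dd}{\dd t}\|w\|^2=\Re[w_t,w]\quad\text{almost everywhere}.
\end{equation}
For $m>0$ this is \cite[Proposition~23.23]{Z}. The usual proof also covers $m=0$. Indeed, the time mollifications $w_n$ of the even extension of $w$ converge in $L^1((0,T);X)$, while $w_n'$ is bounded in $L^\infty((0,T);X^\star)$ and converges almost everywhere. So $\frac{\dd}{\dd t}\|w_n-w_j\|^2\to0$ in $L^1(0,T)$, the sequence is Cauchy in $C([0,T];L^2)$, and \eqref{lions} passes to the limit.

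\begin{lem}
\label{lemdep}
Under Assumption~\ref{ass}, every $H^1_0$-solution satisfies \eqref{mass}. Estimate \eqref{dep} holds for two $H^1_0$-solutions, and for two weak solutions. In particular, solutions of each of the three kinds are unique.
\end{lem}

\begin{proof}
For an $H^1_0$-solution, all terms of \eqref{eq} are in $L^1_\loc(X^\star)$. So $u_t=\vi(h(u,U)-f)$ in $X^\star$ for almost every $t$, and \eqref{lions} and \eqref{diss} give \eqref{mass}. For $w=u-\tilde u$, \eqref{lions} and \eqref{mono} give $\frac12\frac{\dd}{\dd t}\|w\|^2\le\|f-\tilde f\|\|w\|$. This integrates to \eqref{dep}, which passes to weak solutions by their definition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmH2}]
By Theorem~\ref{thmA}, $u_0\in D(A)$.

\smallskip\noindent
\textbf{Step 1: Existence for $u_0\in D(A)$, without using \eqref{reg}.}
Apply Theorem~\ref{KK} with $B=A$ and $F=-\vi f$. We get $u\in W^{1,\infty}_\loc(L^2)$ such that, for almost every $t$,
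\[
u(t)\in X,\qquad h(u(t),U(t))=f(t)-\vi u_t(t)\quad\text{for some } U(t)\in G(u(t)).
\]
Moreover, \eqref{ut} holds whenever $h(u_0,U_0)\in L^2$. Identity \eqref{diss} gives \eqref{mass} almost everywhere, and hence $\|u(t)\|\le\|u_0\|+\int_0^t\|f\|\,\dd\sigma$. By \eqref{coer},
\begin{equation}
\label{key}
\|u\|_{H^1}^2+\|u\|_{m+1}^{m+1}\le C_0\big(\|f-\vi u_t\|+\|u\|\big)\|u\|\quad\text{almost everywhere}.
\end{equation}
So $u$, $u_t$, $\nabla u$ and $Vu$ are in $L^\infty_\loc(L^2)$, and in $L^\infty(L^2)$ if $f\in W^{1,1}(L^2)$.

\smallskip\noindent
\textbf{Step 2: Regularity.}
Lemma~\ref{lemreg}, with $k=f-\vi u_t-Vu$, gives bounds of the same kind for $|u|^m$, $U$ and $\Delta u$. Since $u\in C(L^2)$, the bounds on $|u|^m$, $\nabla u$ and $\Delta u$ hold at every time by lower semicontinuity. Also $u\in C_{\mathrm w}(H^1_0)$ and $\Delta u\in C_{\mathrm w}(L^2)$. Then $U=(k-\Delta u)/a$ is measurable with values in $L^2$, hence jointly measurable, and \eqref{eq} holds. For $w=u(t)-u(s)$,
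\[
\|\nabla w\|^2\le\|\Delta w\|\|w\|,\qquad\|w\|_{m+1}^{m+1}\le\big\||u(t)|^m+|u(s)|^m\big\|\,\|w\|.
\]
These inequalities give \eqref{holder} and $u\in C(X)$. Thus $u$ is an $H^2$-solution, unique by Lemma~\ref{lemdep}. Finally, \eqref{mass} shows that $\|u\|^2$ has a continuous derivative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmL2}]
Approximate $(u_0,f)$ in $L^2\times L^1_\loc(L^2)$ by data in $\Dr(\Omega)\times C^1(L^2)$. By \eqref{dep}, the corresponding $H^2$-solutions $u_n$ converge to a weak solution $u$. Each $u_n$ satisfies \eqref{massineq} with equality. The functional $\|\cdot\|_{m+1}^{m+1}$ is lower semicontinuous on $L^2$, and it is continuous if $|\Omega|<\infty$ or $m=1$. This gives $u\in L^{m+1}_\loc(L^{m+1})$, the inequality \eqref{massineq} and its cases of equality.

The same identity bounds the functions $U_n\in G(u_n)$ in $L^q((0,T)\times\Omega)$ for each $T$. Along a subsequence, $u_n\to u$ almost everywhere and $U_n\to U$ weakly-$\star$. We have $U_n\to|u|^{m-1}u$ almost everywhere on $\{u\neq0\}$, and $|U_n|\le|u_n|^m\to|u|^m$. So $U\in G(u)$. Since $V\in L^2_\loc$, equation \eqref{eq} passes to the limit.
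\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmH1}]
Suppose first that $u_0\in\Dr(\Omega)$ and $f\in C^1(H^1_0)$, so that Theorem~\ref{thmH2} applies. We have
\[
\|\nabla u(t)\|^2-\|\nabla u(s)\|^2=\Re[u(t)-u(s),-\Delta u(t)-\Delta u(s)],
\]
and $\Delta u\in C_{\mathrm w}(L^2)$. Hence $\|\nabla u\|^2$ is locally Lipschitz and, almost everywhere,
\[
\frac12\frac{\dd}{\dd t}\|\nabla u\|^2=\Re[u_t,-\Delta u]=\Im[f,-\Delta u]-\Im\big(a[U,-\Delta u]\big)-\Im[Vu,-\Delta u].
\]
For the damping term, $g_\eps(u)\to U\mathbf 1_{\{u\neq0\}}$ in $L^2$ by dominated convergence. Also $u\in H^2_\loc$, so $\Delta u=0$ almost everywhere on $\{u=0\}$ \cite[Theorem~8.8 and Lemma~7.7]{GT}. Thus $[U,-\Delta u]\in S$ by Lemma~\ref{lemS}, and $\Im(a[U,-\Delta u])\ge0$ by \eqref{aS}.

For the potential term, \eqref{V} applied to $\nabla V$ gives $\|v\nabla V\|\le K_1\|v\|_{H^1}$ on $H^1_0$. So multiplication by $V_j=\max(-j,\min(V,j))$ is bounded on $H^1_0$, and
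\[
\big|\Im[V_ju,-\Delta u]\big|=\Big|\Im\int_\Omega u\,\nabla V_j\cdot\nabla\overline u\,\dd x\Big|\le K_1\|u\|_{H^1}\|\nabla u\|.
\]
Since $V_ju\to Vu$ in $L^2$, we conclude that
\[
\frac12\frac{\dd}{\dd t}\|\nabla u\|^2\le\big(\|\nabla f\|+K_1\|u\|_{H^1}\big)\|\nabla u\|.
\]
This gives \eqref{H1V0}. Adding \eqref{mass} and using Gronwall's lemma gives \eqref{H1}.

For general data, we approximate in $H^1_0\times L^1_\loc(H^1_0)$. By \eqref{dep} and weak lower semicontinuity, $u(t)\in H^1_0$ for all $t$, and both estimates hold with $s=0$. They hold for every $s$ because $u(s+\cdot)$ is the weak solution with data $(u(s),f(s+\cdot))$. Being continuous in $L^2$ and locally bounded in $H^1_0$, $u$ lies in $C_{\mathrm w}(H^1_0)$. By Theorem~\ref{thmL2}, $u\in L^{m+1}_\loc(X)$ and
\[
u_t+\vi f=\vi h(u,U)\in L^q_\loc(X^\star).
\]
(If $m=0$, then $|\Omega|<\infty$ and $U\in L^\infty(L^2)$.) So $u\in W^{1,1}_\loc(X^\star)$, and $u$ is an $H^1_0$-solution when $f\in L^q_\loc(X^\star)$. Lemma~\ref{lemdep} completes the proof.
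\end{proof}

\section{Proofs of the extinction and decay theorems}
\label{proofext}

Let $\nu=N(1-m)/2$. The Gagliardo--Nirenberg inequality \cite{N}, applied to the extension by zero of $v\in X$, reads
\begin{equation}
\label{GN}
\|v\|^{m+1+\nu}\le C_\GN\|v\|_{m+1}^{m+1}\|\nabla v\|^\nu.
\end{equation}
Since $m+1+\nu/\ell=2-\kappa$, it follows that
\begin{equation}
\label{low}
\|\nabla v\|^\ell\le M\|v\|^{\ell-1}\quad\Longrightarrow\quad\|v\|_{m+1}^{m+1}\ge C_\GN^{-1}M^{-\nu/\ell}\|v\|^{2-\kappa}.
\end{equation}
Below we write $z(t)=\|u(t)\|$.

\begin{proof}[Proof of Theorems~\ref{thmext} and~\ref{thmborder}]
For Theorem~\ref{thmborder}, Step~1 of the proof of Theorem~\ref{thmH2} provides the solution and \eqref{massineq}, and uniqueness comes from Theorem~\ref{KK}.

In all cases $v=u(t)$ satisfies the hypothesis of \eqref{low} for almost every $t$. For $\ell=1$ this is the definition of $M$. For $\ell=2$ it follows from $\|\nabla u\|^2\le\|\Delta u\|\|u\|$ in Theorem~\ref{thmext}, and from \eqref{key} in Theorem~\ref{thmborder}. By \eqref{f}, $\Im[f,u]\le(\Im(a)-\omega)\|u\|_{m+1}^{m+1}$ after time $T_0$. So \eqref{massineq} and \eqref{low} give
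\[
\frac12z(t)^2+c\int_s^tz^{2-\kappa}\,\dd\sigma\le\frac12z(s)^2\quad\text{for } t\ge s\ge T_0.
\]
Thus $z$ is nonincreasing on $[T_0,\infty)$, and $z'\le-cz^{1-\kappa}$ at almost every point where $z>0$. Let $\Phi(r)=r^\kappa/\kappa$ if $\kappa\neq0$, and $\Phi(r)=\log r$ if $\kappa=0$. If $t\ge T_0$ and $z(t)>0$, then $\Phi\circ z$ is nonincreasing on $[T_0,t]$, with derivative at most $-c$ almost everywhere. Hence
\[
\Phi(z(t))\le\Phi(z(T_0))-c(t-T_0).
\]
For $\kappa>0$ this forces $t<T_\star$. For $\kappa\le0$ it is the stated decay estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmsync}]
On $C(m)$ we have $\frac{1-m}{1+m}|a|\le\Im(a)\le|a|$, so the smallness conditions below can be expressed through $|a|$. For small $\eps_\star$, \eqref{s2} implies the hypothesis of \eqref{low} with $1$ in place of $M$. This follows from \eqref{H1V0} if $\ell=1$. If $\ell=2$, it follows from \eqref{key} and the bounds on $u$ and $u_t$ that precede it. With $\alpha=\Im(a)/C_\GN$, \eqref{massineq} then gives
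\[
\frac12z(t)^2\le\frac12z(s)^2+\int_s^tz\big(\|f\|-\alpha z^{1-\kappa}\big)\,\dd\sigma\quad\text{for } t\ge s\ge0.
\]
Here $0<\kappa<1$. Let $b(t)=\big(\frac{\alpha\kappa}2(T_0-t)_+\big)^{1/\kappa}$, so that $\frac12(b^2)'=-\frac\alpha2b^{2-\kappa}$. For small $\eps_\star$, \eqref{s1} gives $z(0)\le b(0)$ and $\|f\|\le\frac\alpha2b^{1-\kappa}$. On any interval where $z>b$, the integrand above is at most $-\frac\alpha2b^{2-\kappa}$, so $z^2-b^2$ is nonincreasing there. By continuity $z\le b$ everywhere, and $b$ vanishes on $[T_0,\infty)$.
\end{proof}

\end{document}
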